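\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{statement}{Main result}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\pot}{\mathcal{P}}
\newcommand{\bo}{\partial\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title{\textbf{\large Best approximation of harmonic fields by free point sources: sharp rates via silent configurations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a magnetized Lipschitz surface in $\R^d$, $d\geq3$, whose field is observed on a surrounding Lipschitz surface, we determine the exponential rate of best approximation by $n$ dipoles with free positions: it is the rate of the best linear space of dimension $2dn$. For $n$ point charges the dimension is $(d+1)n$. Every magnetization attains this rate, and almost none does better. For concentric spheres in $\R^3$ with ratio of radii $r$, the errors are $r^{(1+o(1))\sqrt{6n}}$ and $r^{(2+o(1))\sqrt n}$. This is a spatial counterpart of the Parfenov--Prokhorov theorem on rational approximation. In the plane the corresponding rate is in general reached only along a subsequence; in space it holds for all large $n$, uniformly in the magnetization.
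\end{abstract}

\section{Introduction}

Finite sums of point sources are among the most common models of a potential field. They appear as equivalent sources in geophysics \cite{Dam}, as dipole fits in medical imaging, and as the method of fundamental solutions in numerical analysis. When the positions of the sources are optimized, the model becomes nonlinear, and the basic question is how much accuracy this gains. In the plane, this is a classical question about rational functions. In this paper we answer it in dimension three and higher.

The setting is as follows. The boundary of a body $\Omega_0$ carries a square integrable magnetization $f$, and its field $Af$ is recorded on the boundary of a larger domain $\Omega$. Baratchart, Gerhards and Kegeles \cite{BGK} described the magnetizations that are silent outside $\Omega_0$, and showed that their orthogonal complement is the Hardy space $H^2_+(\bo_0)$ of inner harmonic gradients. The operator $A$ maps this space injectively and compactly into the outer Hardy space $H^2_-(\bo)$. We compare three quantities:
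\begin{itemize}\setlength\itemsep{0pt}
\item $s_m$, the $m$-th singular value of $A$; thus $s_{m+1}$ is the worst-case error, for $\|f\|\le1$, of the best linear space of dimension $m$;
\item $\rho_n(u)$, the $L^2(\bo)$-distance from a field $u$ to the fields of $n$ dipoles, or of $n$ charges, placed anywhere in $\Omega$;
\item $\rho_n$, the supremum of $\rho_n(Af)$ over $\|f\|\le1$.
\end{itemize}

In the plane, the potential of $n$ dipoles is the real part of a rational function of degree $n$ and has $4n$ real parameters. On the exponential scale, Walsh's inequality \cite{Wal} bounds the error by $s_{2n}$, which can be reached with fixed poles. Levin and Tikhomirov \cite{LT} showed that this bound cannot be improved, so in the worst case free poles gain nothing. Gonchar conjectured that each function nevertheless reaches $s_{4n}$ along a subsequence. This was proved by Parfenov \cite{Par} and Prokhorov \cite{Pro} using Hankel operators; see \cite{BSY} for a recent account.

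These proofs rest on products of holomorphic functions, and have no counterpart for harmonic functions in space. Spatial source problems have instead been reduced to rational approximation on planar slices \cite{BLM}. Ivanov and Petrushev \cite{IP1,IP2} obtained algebraic rates of approximation by free charges for Besov classes on a ball. Root-exponential rates are familiar for sources at fixed positions, see for example \cite{BBT}. To our knowledge, the exponential rate for free positions was unknown even for concentric spheres. The following statement collects our results.

\begin{statement}
Let $\Omega_0$ and $\Omega$ be bounded Lipschitz domains in $\R^d$ $(d\ge3)$ with connected boundaries and $\overline{\Omega_0}\subset\Omega$. Put $\kappa=2d$ for dipoles and $\kappa=d+1$ for charges. For every $\eps\in(0,1)$ and all large $n$,
\begin{align*}
\rho_n&\le \big(s_{\lfloor(\kappa-\eps)n\rfloor}\big)^{1-\eps} &&(\text{Corollary \ref{cor:upper}}),\\
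\rho_n&\ge \big(s_{\lceil(\kappa+\eps)n\rceil}\big)^{1+\eps} &&(\text{Theorem \ref{thm:lower}}).
\end{align*}
The upper bound is achieved with sources inside $\Omega_0$, and the lower bound also holds for $\rho_n(Af)$, for almost every $f$. The lower and upper limits of $n^{-1/(d-1)}\log\rho_n$ are exactly $\kappa^{1/(d-1)}$ times those of $n^{-1/(d-1)}\log s_n$, which are finite and negative (Corollary \ref{cor:rate}). For concentric balls in $\R^3$ with ratio of radii $r<1$,
\[
\lim_{n\to\infty}\rho_n^{1/\sqrt n}=r^{\sqrt6}\ \text{ for dipoles},\qquad
\lim_{n\to\infty}\rho_n^{1/\sqrt n}=r^{2}\ \text{ for charges}\qquad(\text{Theorem \ref{thm:sphere}}).
\]
\end{statement}

The number $\kappa$ counts the real parameters of one source. So in space, unlike in the plane, each coordinate of each position is worth a full linear degree of freedom, even in the worst case. With fixed positions, the error cannot be less than $s_{dn+1}$ for dipoles or $s_{n+1}$ for charges.

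The proof is based on silent configurations. We construct finite clusters of sources whose multipole moments vanish up to a high order, but whose perturbations produce all such moments with almost no redundant parameters. The principle that a zero with surjective differential bounds the rank of every vector was used for tensors by Buczy\'nski and Micha{\l}ek \cite{BM}. Our way of gluing clusters adapts the cutting methods of Dumnicki \cite{Dum} and Draisma \cite{Dra}, and the lower bound uses Warren's counting method \cite{War}. The new ingredients are the silent clusters for the Laplacian, and a quadrature theorem that transfers their efficiency to arbitrary geometry.

Section \ref{sec:prelim} fixes the notation. Section \ref{sec:silent} constructs the clusters, Section \ref{sec:quad} proves the quadrature theorem, and Section \ref{sec:rates} derives the rates. Section \ref{sec:sphere} treats the sphere. Three auxiliary estimates are proved in the appendix.

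\section{Preliminaries and Notation}\label{sec:prelim}

\subsection{Conventions}

Throughout, $\Omega_0$ and $\Omega$ are as in the main result, and Lipschitz means that the boundary is locally a Lipschitz graph. The exterior $\Omega^o=\R^d\setminus\overline\Omega$ is connected. We write $\|\cdot\|$ for the $L^2$-norm of a vector field on $\bo_0$ or $\bo$ with respect to surface measure $\sigma$. For a set $X$ we put
\[
|v|_X=\sup_X|v|,\qquad [h]_X=\max_{1\le i\le d}|\partial_ih|_X .
\]
The positive constants $c,C$ may change from line to line. They may depend on the geometry and on parameters that have been fixed, but never on $n$, $m$ or $N$.

\paragraph{Harmonic polynomials.}
Let $\Y_j$ be the space of real homogeneous harmonic polynomials of degree $j$, and set
\[
\HH_k=\Y_1\oplus\dots\oplus\Y_k,\qquad M_k=\dim\HH_k .
\]
Then $\dim\Y_j$ is nondecreasing and $O(j^{d-2})$, and $M_k\sim 2k^{d-1}/(d-1)!$. We equip polynomials with the Fischer product $\langle p,q\rangle=p(\partial)q(0)$ and its norm $|p|$. Different degrees are orthogonal, and a homogeneous polynomial of degree $j$ is orthogonal to $\Y_j$ if and only if $|x|^2$ divides it.

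If $h$ is harmonic near $b$, then $T_bh\in\HH_k$ denotes the Taylor polynomial of degree $k$ of $h(b+\cdot)-h(b)$. If $v$ is harmonic in $B(b,R)$, its homogeneous Taylor terms $v_j$ at $b$ satisfy the standard bound
\begin{equation}\label{eq:taylor}
|v_j(x)|\le C(j+1)^d\,(|x|/R)^j\,|v|_{B(b,R)} .
\end{equation}

\paragraph{Point sources.}
A \emph{charge} is a functional $h\mapsto c\,h(a)$ with $c\in\R$. A \emph{dipole} is a functional $h\mapsto c\cdot\nabla h(a)$ with $c\in\R^d$. We treat both kinds at once, putting
\[
\iota=0,\ \kappa=d+1\quad\text{for charges},\qquad \iota=1,\ \kappa=2d\quad\text{for dipoles}.
\]
A \emph{configuration} of $n$ sources is a point $(a_j,c_j)_{j\le n}$ of $\R^{\kappa n}$. We use the same letter for it and for the sum of the $n$ functionals. Its \emph{strength} is $\sum|c_j|$. Zero coefficients and repeated positions are allowed.

\paragraph{Fekete functionals.}
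Let $\mathcal L$ be a compact set of linear functionals that separates the points of a $q$-dimensional space. We call $\ell_1,\dots,\ell_q\in\mathcal L$ Fekete functionals if they maximize the absolute value of their determinant. By Cramer's rule, the dual basis $e_1,\dots,e_q$ satisfies
\begin{equation}\label{eq:fekete}
|\ell(e_j)|\le1,\quad\text{and hence}\quad |\ell(x)|\le q\max_j|\ell_j(x)|\qquad(\ell\in\mathcal L).
\end{equation}

\subsection{Potentials}

Let $\Gamma(x)=-|x|^{2-d}/((d-2)\omega_d)$, where $\omega_d$ is the area of the unit sphere. The field of a distribution $\mu$ with compact support in $\Omega$ is
\[
F\mu=\nabla(\Gamma*\mu)|_{\bo}.
\]
Thus $\rho_n(u)=\inf\|u-F\mu\|$, taken over all configurations of $n$ sources in $\Omega$. A magnetization $f\in L^2(\bo_0;\R^d)$ defines the distribution $\mu_f(h)=\int_{\bo_0}f\cdot\nabla h\,d\sigma$. The function $\Gamma*\mu_f$ is the scalar potential of \cite{BGK}, and $Af=F\mu_f$.

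\paragraph{Duality.}
The inner scalar potential of $g\in L^2(\bo;\R^d)$ is
\[
\pot g(y)=\int_{\bo}\nabla\Gamma(x-y)\cdot g(x)\,d\sigma(x)\qquad(y\in\Omega).
\]
It is harmonic, and on each compact subset of $\Omega$ it is bounded, together with its gradient, by $C\|g\|$. Fubini's theorem gives
\begin{equation}\label{eq:dual}
\langle F\mu,g\rangle=\mu(\pot g),\qquad A^\star g=\nabla\pot g|_{\bo_0}.
\end{equation}
We fix orthonormal sequences $f_j$ and $g_j$ with $Af_j=s_jg_j$ and $A^\star g_j=s_jf_j$, where $s_1\ge s_2\ge\dots$.

By Verchota's theorem \cite{Ver}, a function $h$ harmonic near $\overline\Omega$ is the double layer potential of an $L^2$-density that depends linearly and boundedly on $h|_{\bo}$. Hence
\begin{equation}\label{eq:ver}
h=\pot g\ \text{ with }\ \|g\|\le C|h|_\Omega,\qquad\text{and so}\qquad|\mu(h)|\le C\|F\mu\|\,|h|_\Omega .
\end{equation}
By Dahlberg's theorem \cite{Dah}, harmonic measure in $\Omega_0$ has an $L^2$-density. For compact $K\subset\Omega_0$, Harnack's inequality then gives
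\begin{equation}\label{eq:dahl}
[\pot g]_K\le C\|A^\star g\|.
\end{equation}
The next two lemmas are proved in the appendix.

\begin{lem}\label{lem:size}
For large $m$ we have $c\,m^{1/(d-1)}\le\log(1/s_m)\le C\,m^{1/(d-1)}$.
\end{lem}

\begin{lem}\label{lem:two}
Let $O$ be $\Omega_0$ or $\Omega^o$, let $U\supset\overline O$ be open, and let $0<\theta<1$. There are a compact set $K\subset O$ and a neighborhood $W\subset U$ of $\partial O$ such that
\[
|v|_W\le C\,|v|_K^{1-\theta}\,|v|_U^{\theta}
\]
for every bounded harmonic function $v$ on $U$.
\end{lem}

\section{Silent configurations}\label{sec:silent}

In this section we find how many sources are needed to produce all multipole moments up to a given order.

\begin{defn}
Let $V$ be a finite-dimensional space of real polynomials. Its moment map $\R^{\kappa n}\to V^*$ sends a configuration $\mu$ to $\mu|_V$. We call $\mu$ \emph{silent} for $V$ if $\mu|_V=0$, and \emph{regular} for $V$ if the differential of the moment map at $\mu$ is onto. We let $\nu(V)$ be the least number of sources in a configuration that is both silent and regular.
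\end{defn}

By duality, $\mu$ is regular if and only if $h=0$ is the only element of $V$ such that, for all $j$,
\begin{equation}\label{eq:reg}
\begin{aligned}
h(a_j)&=0,& c_j\nabla h(a_j)&=0&&\text{(charges)},\\
\nabla h(a_j)&=0,& \nabla^2h(a_j)\,c_j&=0&&\text{(dipoles)}.
\end{aligned}
\end{equation}
Put $V_k=\R\oplus\HH_k$ for charges and $V_k=\HH_k$ for dipoles, and let $\nu_k=\nu(V_k)$. We shall prove the following theorem.

\begin{thm}\label{thm:silent}
We have $\nu_k=M_k/\kappa+O(k^{d-3/2})$ as $k\to\infty$.
\end{thm}

The image of a moment map is a cone, so it is all of $V^*$ as soon as it contains a neighborhood of zero. In $\R^3$, therefore, any multipole moments of orders $1$ to $k$ are produced by $k^2/4+O(k^{3/2})$ real charges, or by $k^2/6+O(k^{3/2})$ dipoles.

The proof has three steps. We first record how $\nu$ behaves under limits and sums. We then construct efficient configurations for certain small spaces, which we call cells. Finally we degenerate $V_k$ to a space that can be covered by cells.

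\subsection{Limits and sums}

\begin{lem}\label{lem:rules}
The function $\nu$ has the following properties.
\begin{enumerate}\setlength\itemsep{0pt}
\item[(a)] It is monotone under inclusion, and invariant under invertible linear changes of variables. Moreover $\nu(V)\le\dim V$, provided, for dipoles, that $1\notin V$.
\item[(b)] If bases of spaces $V^\delta$ of bounded degree converge to a basis of $V$ as $\delta\to0$, then $\nu(V^\delta)\le\nu(V)$ for small $\delta$.
\item[(c)] Fix a subset of the coordinates and a number $\theta$. Suppose that $V'$ and $V''$ are spanned by polynomials homogeneous in these coordinates, of degrees less than $\theta$ for $V'$ and greater than $\theta$ for $V''$. Then $\nu(V'\oplus V'')\le\nu(V')+\nu(V'')$.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertions in (a) are immediate. For the last, take all $c_j=0$ and choose the points one at a time, so that each reduces the dimension of the solution space of \eqref{eq:reg}.

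A zero with surjective differential persists under perturbations that are small in $C^1$ near that zero. This proves (b).

For (c), let $D_\delta$ multiply the chosen coordinates by $\delta>0$. For a configuration $\mu$, the functional $\mu_\delta(h)=\delta^{-\theta}\mu(h\circ D_\delta)$ is again a configuration, whose parameters depend linearly on those of $\mu$. If $h$ has degree $l$ in the chosen coordinates, then
\[
\delta^{|l-\theta|}\big(\mu'_\delta+\mu''_{1/\delta}\big)(h)=
\begin{cases}
\mu'(h)+\delta^{2(\theta-l)}\mu''(h),& l<\theta,\\
\mu''(h)+\delta^{2(l-\theta)}\mu'(h),& l>\theta.
\end{cases}
\]
So, after rescaling its arguments and its components, the moment map of $V'\oplus V''$ converges locally in $C^1$ to $(\mu',\mu'')\mapsto(\mu'|_{V'},\mu''|_{V''})$ as $\delta\to0$. We conclude as in (b).
\end{proof}

\subsection{Sources on a line}

Write points of $\R^d$ as $(w,t,y)\in\C\times\R\times\R^{d-3}$. Fix integers $L\ge1$, $\alpha\ge L+7$ and $\beta\ge0$. Let $Z=Z_{\alpha,\beta}$ be the space of polynomials $h=\re g$ on $\C\times\R$, where
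\begin{equation}\label{eq:cell}
g(w,t)=t^\beta\sum_{l=1}^{2+\iota}w^{\alpha+l}q_l(t),\qquad q_l\in\C[t],\quad\deg q_l<L .
\end{equation}
Its dimension is $4L$ for charges and $6L$ for dipoles.

The real polynomial $\im(t+i)^\alpha$ has the $\alpha-1$ simple zeros $\cot(\pi j/\alpha)$, $0<j<\alpha$. Choose $L+5$ nonzero ones and call them $t_1,\dots,t_{L+5}$. The numbers
\[
c_j=t_j^{1-\beta}\,(t_j+i)^{-\alpha}\prod_{l\ne j}(t_j-t_l)^{-1}
\]
are then real and nonzero. For $\gamma\in\C\setminus\{0\}$ we define a configuration of $L+5$ sources on a line by
\[
\mu^\gamma(h)=\sum_j c_j\,(\partial_t^\iota h)\big(\gamma(t_j+i),t_j\big).
\]

\begin{lem}\label{lem:line}
Each $\mu^\gamma$ is silent and regular for $Z$. Moreover, there are $4-\iota$ values of $\gamma$ with the following property: if $h\in Z$, and both $h$ and $\partial_t^\iota h$ vanish at all points of these $4-\iota$ configurations, then $h=0$.
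\end{lem}

\begin{proof}
The map $w\mapsto\gamma w$ preserves $Z$, so for the first assertion we may take $\gamma=1$. The restrictions of $g$, $g_w$, $g_t$ and $g_{tw}$ to the line $w=t+i$ all have the form
\[
\phi(t)=t^{\beta-1}(t+i)^\alpha Q(t),\qquad Q\in\C[t],\quad\deg Q\le L+3 .
\]
For such a function, $\sum c_j\phi(t_j)$ is a divided difference of $Q$ of order $L+4$, and it vanishes. Hence $\mu^1$ is silent.

We use two facts about these functions. First, $\phi=0$ if $\phi(t_j)=0$ for all $j$. Second, $\phi=0$ if $\re\phi$ has a double zero at every $t_j$. Indeed, since $(t_j+i)^\alpha$ is real, $\re Q$ then vanishes at all $t_j$, and so on $\R$. Thus $\re\phi=-t^{\beta-1}\im(t+i)^\alpha\im Q$, and the double zeros force $\im Q(t_j)=0$ for all $j$.

Now let $h=\re g$ satisfy \eqref{eq:reg}. Note that $\nabla h=0$ at a point implies $g_w=0$ there. For charges, the two facts give $g_w=0$ and $g=0$ on the line. For dipoles, they give $g_w=g_{tw}=0$ and $g_t=0$ on the line. Then the polynomial $g(t+i,t)$ is constant, and it is zero because it vanishes at $t=-i$. Differentiating $g_w(t+i,t)=0$ also gives $g_{ww}=0$ on the line. In both cases, for each real $t$, the polynomial $w^{-\alpha-1}g(w,t)$ has degree at most $1+\iota$ in $w$ and a zero of order $2+\iota$ at $w=t+i$. Hence $g=0$, and $\mu^1$ is regular.

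We turn to the second assertion. With $p_l=t^\beta q_l$ we have
\[
h\big(\gamma(t_j+i),t_j\big)=(t_j+i)^\alpha\re\sum_l\gamma^{\alpha+l}(t_j+i)^lp_l(t_j),
\]
and the same formula holds for $\partial_th$ with $p_l'$ in place of $p_l$. For charges, the real and imaginary parts of $\gamma^{\alpha+1}$ and $\gamma^{\alpha+2}$ are four linearly independent functions of $\gamma$. Choose four values of $\gamma$ at which they form an invertible matrix. Then $p_l(t_j)=0$ for all $l$ and $j$, so $h=0$.

For dipoles take $\gamma=1,2,3$. The real matrix $(\gamma^{\alpha+l})$ is invertible, so
\[
\re\big[(t+i)^lp_l\big]=0,\qquad\re\big[(t+i)^lp_l'\big]=0
\]
at every $t_j$. Each left side is $t^{\beta-1}$ times a polynomial of degree at most $L+3$, so both equations hold on $\R$. Differentiating the first and subtracting the second shows that $P=(t+i)^{l-1}p_l$ has zero real part. The first equation reads $t\re P-\im P=0$. Thus $P=0$, and $h=0$.
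\end{proof}

Let $\Pi_R$ be the space of real polynomials of degree at most $R$ in $y$, with $\Pi_R=\R$ if $d=3$. A \emph{cell} is a space $Z\otimes\Pi_R$ with $R\ge5$. For $d\ge4$ we use the Alexander--Hirschowitz theorem \cite{AH} in the following form: if $R\ge5$, vanishing with the gradient at $q$ general points of $\C^{d-3}$ imposes $\min\{q(d-2),\dim\Pi_R\}$ independent conditions on polynomials of degree at most $R$.

\begin{lem}\label{lem:cell}
Every cell $V$ satisfies
\[
\nu(V)\le\Big(1+\frac5L\Big)\frac{\dim V}{\kappa}+4(L+5),
\]
and the last term can be omitted when $d=3$.
\end{lem}

\begin{proof}
For $d=3$ this is Lemma \ref{lem:line}. Let $d\ge4$, put $r=4-\iota$, and let $\gamma_1,\dots,\gamma_r$ be the values from that lemma. Set $q=\lceil\dim\Pi_R/(d-3+r)\rceil$.

There are sets $Y_1,\dots,Y_r\subset\R^{d-3}$ of $q$ points each such that, for each $l$, no nonzero element of $\Pi_R$ vanishes on $Y_1\cup\dots\cup Y_r$ and has zero gradient on $Y_l$. To see this, fix $l$ and apply the Alexander--Hirschowitz theorem to $Y_l$. Each of the other $(r-1)q$ points, if general, lowers the dimension of the solution space by one until it is zero, and $q(d-2)+(r-1)q\ge\dim\Pi_R$. Each $l$ thus gives a nonempty Zariski-open condition, and these conditions hold simultaneously at some real points.

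For every $l$ and every $y\in Y_l$, place $\mu^{\gamma_l}$ in the slice $\C\times\R\times\{y\}$. The resulting configuration is silent for $V$. Suppose that $h\in V$ satisfies \eqref{eq:reg}. Regularity in the slices gives $h(\cdot,y)=0$ for $y\in Y_1\cup\dots\cup Y_r$. If $a$ is a point of $\mu^{\gamma_l}$, then $h(a,\cdot)$ and $\partial_t^\iota h(a,\cdot)$ vanish on this union, and by \eqref{eq:reg} they have zero gradient on $Y_l$. So they vanish identically. The second part of Lemma \ref{lem:line} now gives $h(\cdot,y)=0$ for every $y$.

Thus $\nu(V)\le rq(L+5)$. The claim follows because $r/(d-3+r)=\dim Z/(\kappa L)$ for both kinds of sources.
\end{proof}

\subsection{Multipoles}

\begin{proof}[Proof of Theorem \ref{thm:silent}]
Regularity requires $\kappa\nu_k\ge M_k$, so only the upper bound needs proof. Write $z=(t,y)$. For $e\ge0$ and a monomial $p(z)$, the polynomial
\[
H_{e,p}(w,z)=w^e\sum_{l\ge0}\frac{(-1)^l\,e!}{4^l\,l!\,(e+l)!}\,|w|^{2l}\Delta_z^lp(z)
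\]
is harmonic and homogeneous, and $\delta^{-e}H_{e,p}(\delta w,z)\to w^ep(z)$ as $\delta\to0$. The nonzero real and imaginary parts of these limits are linearly independent, and exactly $\dim\Y_j$ of them have degree $j$. So the corresponding parts of the $H_{e,p}$ form a basis of the harmonic polynomials. By Lemma \ref{lem:rules}(a) and (b), $\nu_k\le\nu(V^0)$, where $V^0$ is spanned by the real and imaginary parts of the monomials $w^ep(z)$ of degree at most $k$. For dipoles, the constant is omitted.

Let $L=\lceil\sqrt k\,\rceil$. The part $V'$ of $V^0$ with $e\le L+7$ has dimension $O(Lk^{d-2})$. The remaining part lies in the direct sum of the cells
\[
Z_{\alpha,\beta}\otimes\Pi_{k+5-\alpha-\beta},\qquad
\alpha\in L+7+(2+\iota)\mathbb N_0,\quad\beta\in L\mathbb N_0,\quad\alpha+\beta\le k .
\]
Apply Lemma \ref{lem:rules}(c) repeatedly, first to the degree in $t$ for fixed $\alpha$, and then to the degree in the two real coordinates of $w$. This shows that $\nu(V^0)$ is at most $\dim V'$ plus the sum of the values of $\nu$ on the cells.

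The cells involve distinct monomials of degree at most $k+L+7$. Their total dimension is therefore at most $M_{k+L+7}=M_k+O(Lk^{d-2})$. There are $O(k^2/L)$ cells, so for $d\ge4$ the last term in Lemma \ref{lem:cell} contributes $O(k^2)=O(k^{d-2})$. Altogether
\[
\nu_k\le M_k/\kappa+O(k^{d-1}/L)+O(Lk^{d-2}),
\]
which is the assertion.
\end{proof}

\begin{cor}\label{cor:multi}
Fix $k$. For $b\in\R^d$, $0<\delta\le1$ and $\lambda\in\HH_k^*$ with $|\lambda|\le1$, there is a configuration $\mu=\mu_{\lambda,\delta,b}$ of $\nu_k$ sources in $B=B(b,\delta)$, depending continuously on $\lambda$ and of strength at most $C\delta^{-k}$, such that for all $h$ harmonic in $B$,
\[
|\mu(h)-\lambda(T_bh)|\le C\delta\,|\nabla^{k+1}h|_B,\qquad|\mu(h)|\le C\delta^{-k}[h]_B .
\]
\end{cor}

\begin{proof}
Since $V_k$ is invariant under dilations, it has a silent regular configuration of $\nu_k$ sources in the open unit ball. The moment map has a continuous right inverse near zero. After multiplying all coefficients by a constant, we obtain configurations $\mu_\lambda$ in the unit ball, continuous in $|\lambda|\le1$, with $\mu_\lambda=\lambda\circ T_0$ on $\R\oplus\HH_k$.

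Let $\lambda'=\delta^{k-j}\lambda$ on $\Y_j$, so that $|\lambda'|\le1$. Put $\mu(h)=\delta^{-k}\mu_{\lambda'}\big(h(b+\delta\,\cdot)\big)$. Then $\mu=\lambda\circ T_b$ on harmonic polynomials of degree at most $k$. The Taylor remainder of $h(b+\delta\,\cdot)$ has $C^1$-norm at most $C\delta^{k+1}|\nabla^{k+1}h|_B$ on the unit ball, which gives the first bound. The second holds because $\mu(1)=0$.
\end{proof}

\section{Quadrature for spaces of harmonic functions}\label{sec:quad}

In this section we pass from harmonic polynomials to arbitrary spaces of harmonic functions with controlled growth. We fix a finite union $K$ of closed balls of positive radius, and an open set $U\supset K$.

\begin{defn}
Let $N\ge2$. An \emph{$N$-space} is a linear space $E$ of harmonic functions on $U$ such that $\dim E\le N^{d-1}$ and $0<[h]_U\le e^N[h]_K$ for every nonzero $h\in E$. We equip it with the norm $[\,\cdot\,]_K$.
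\end{defn}

Our goal is the following theorem.

\begin{thm}\label{thm:quad}
Let $\eps>0$. There is a constant $C$ such that the following holds for all large $N$. If $E$ is an $N$-space and $\varphi\in E^*$ has norm at most $1$, then $\varphi=\mu|_E$ for a configuration $\mu$ of at most
\[
\frac{\dim E}{\kappa}+\eps N^{d-1}
\]
sources. These lie in $K_N=\{x:\dist(x,K)\le C/N\}$, the strength of $\mu$ is at most $N^C$, and $|\mu(h)|\le N^C[h]_{K_N}$ for every $h$ harmonic in $U$.
\end{thm}

We first find one point at which a large $N$-space has arbitrary Taylor polynomials. By iteration we show that $E$ is stably determined by its Taylor polynomials at about $\dim E/M_k$ points. We then place a cluster from Corollary \ref{cor:multi} at each of these points.

We need a growth estimate, which is proved in the appendix.

\begin{lem}\label{lem:bern}
There is a constant $C_0$, depending only on $K$ and $U$, such that every $h$ in an $N$-space satisfies
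\[
|\nabla h(x)|\le C_0\,e^{C_0N\dist(x,K)}\,[h]_K\qquad(x\in U).
\]
\end{lem}

For fixed $j\ge1$ and $L$, and for large $N$, interior estimates on balls of radius $1/N$ then give
\begin{equation}\label{eq:der}
|\nabla^jh(x)|\le CN^{j-1}[h]_K\qquad\text{if }\dist(x,K)\le L/N .
\end{equation}

\subsection{Prescribing one Taylor polynomial}

\begin{lem}\label{lem:alg}
Let $V$ be a finite-dimensional space of harmonic functions on an open ball $B$. Suppose that $u-u(y)$ vanishes to order at most $\ell$ at $y$, for every nonzero $u\in V$ and every $y\in B$. If $\dim V>k\dim\Y_\ell$, then $T_y\colon V\to\HH_k$ is onto for some $y\in B$.
\end{lem}

\begin{proof}
Suppose not. On a small ball where the rank of $T_y$ is maximal, there is a nonzero $Q_y\in\HH_k$, analytic in $y$, that is orthogonal to $T_yV$. This means that
\begin{equation}\label{eq:pde}
Q_y(\partial)u(y)=0\qquad(u\in V).
\end{equation}
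Let $l\le k$ be the largest degree of the polynomials $Q_y$. Choose $y_0$ where this degree is attained, and let $Q\in\Y_l$ be the top part of $Q_{y_0}$. If $p\in\Y_j$ is the lowest Taylor term of $u-u(y_0)$ at $y_0$, then $Q(\partial)p=0$. This is trivial for $j<l$, and otherwise it is the part of degree $j-l$ of \eqref{eq:pde}.

The map $Q(\partial)\colon\Y_j\to\Y_{j-l}$ is onto. Indeed, if $q\in\Y_{j-l}$ is orthogonal to its range, then $Qq\perp\Y_j$, so $|x|^2$ divides $Qq$. As $|x|^2$ is prime and divides no nonzero harmonic polynomial, $q=0$. Filtering $V$ by the order of vanishing of $u-u(y_0)$, we obtain
\[
\dim V\le\sum_{j=0}^{\ell}\big(\dim\Y_j-\dim\Y_{j-l}\big)\le k\dim\Y_\ell,
\]
where $\Y_j=\{0\}$ for $j<0$. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:point}
Fix $k$ and $0<\beta\le1$. There is a constant $C$ such that the following holds for all large $N$. If $E$ is an $N$-space with $\dim E\ge\beta N^{d-1}$, there is a point $b$ with $\dist(b,K)\le C/N$ such that every $p\in\HH_k$ equals $T_bh$ for some $h\in E$ with $[h]_K\le C|p|$.
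\end{lem}

\begin{proof}
By the maximum principle, $[h]_K=[h]_{\partial K}$. Choose Fekete functionals $h\mapsto\partial_{i_j}h(x_j)$ among the first derivatives at points of $\partial K$. By \eqref{eq:fekete}, the dual basis $h_j$ satisfies $[h_j]_K\le1$.

Let $L$ be a positive integer, to be chosen independently of $N$. The set $\partial K$ is covered by $C_1(N/L)^{d-1}$ balls of radius $L/N$ centered on $\partial K$, where $C_1\ge1$ depends only on $K$. One of them, with center $x_0$, contains $x_j$ for at least $q=\lceil\beta L^{d-1}/C_1\rceil$ indices, say for $j\le q$. Write $B_R=B(0,R)$ and put
\[
u_j(y)=\frac NL\Big(h_j\big(x_0+\tfrac LN\,y\big)-h_j(x_0)\Big)\qquad(j\le q).
\]
For large $N$ these functions are harmonic in $B_4$. By Lemma \ref{lem:bern}, they satisfy
\begin{equation}\label{eq:family}
u_j(0)=0,\qquad[u_j]_{B_4}\le C_0e^{4C_0L},\qquad\partial_{i_l}u_j(y_l)=\delta_{jl}
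\end{equation}
for some indices $i_l$ and some points $y_l\in\overline{B_1}$. The family $\mathcal F$ of all harmonic $q$-tuples on $B_4$ with this property does not depend on $N$. It is compact for locally uniform convergence.

Take any tuple in $\mathcal F$, and let $u=\sum t_ju_j$ with $\max|t_j|=1$. Some first derivative $v$ of $u$ has modulus $1$ at a point of $\overline{B_1}$, while $|v|_{B_4}\le L^{d-1}C_0e^{4C_0L}$. If $v$ vanishes to order $\ell$ at $y\in B_1$, then \eqref{eq:taylor} on $B(y,3)$ gives
\[
1\le C(3/4)^\ell L^{d-1}e^{4C_0L},
\]
with $C$ independent of $L$. So $u-u(y)$ vanishes to order at most $C_2L$, for an integer $C_2$ independent of $L$. Since $\dim\Y_{C_2L}=O(L^{d-2})$, we can now fix $L$ so that $q>k\dim\Y_{C_2L}$.

By Lemma \ref{lem:alg}, for each tuple in $\mathcal F$ there is a point $y\in B_1$ at which $t\mapsto T_y\sum t_ju_j$ maps $\R^q$ onto $\HH_k$. For all nearby tuples, this map has a right inverse with a common bound. By compactness, one bound serves all of $\mathcal F$.

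Return to our tuple, and put $b=x_0+Ly/N$ and $h=\sum t_jh_j$. The equation $T_bh=p$ is equivalent to $T_y\sum t_ju_j=(N/L)\,p(L\cdot/N)$. The right side has norm at most $|p|$ when $N\ge L$. Hence there is a solution with $[h]_K\le\sum|t_j|\le C|p|$.
\end{proof}

\subsection{Sampling and quadrature}

\begin{lem}\label{lem:sample}
Fix $k$ and $0<\beta\le1$. There is a constant $C$ such that, for all large $N$ and every $N$-space $E$, there are at most $\dim E/M_k+2\beta N^{d-1}$ points $b_j$ with $\dist(b_j,K)\le C/N$ and
\[
[h]_K\le N^C\max_j|T_{b_j}h|\qquad(h\in E).
\]
\end{lem}

\begin{proof}
By John's theorem, $E$ has a Euclidean norm with $[h]_K\le|h|\le N^d[h]_K$. Put $E_0=E$. As long as $\dim E_{j-1}\ge\beta N^{d-1}$, let $b_j$ be the point given by Lemma \ref{lem:point} for $E_{j-1}$, and put $E_j=E_{j-1}\cap\ker T_{b_j}$. Each step lowers the dimension by $M_k$. The process stops after $J\le\dim E/M_k$ steps, with $\dim E_J<\beta N^{d-1}$.

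The map $T=(T_{b_1},\dots,T_{b_J})\colon E\to\HH_k^J$ has kernel $E_J$. On the orthogonal complement $\bigoplus_j(E_{j-1}\ominus E_j)$ it is block triangular, with square diagonal blocks. By Lemma \ref{lem:point} and \eqref{eq:der}, there is a constant $C_3$ such that the singular values of these blocks are at least $N^{-C_3}$ and the norm of $T$ is at most $N^{C_3}$. The product of the $p=JM_k$ nonzero singular values of $T$ is therefore at least $N^{-C_3p}$. If $l$ of them are less than $N^{-2C_3/\beta}$, then
\[
N^{-C_3p}\le N^{-2C_3l/\beta}N^{C_3p},\qquad\text{so}\qquad l\le\beta p\le\beta N^{d-1}.
\]
Hence the singular value decomposition gives a splitting $E=E'\oplus E''$ with $\dim E''\le2\beta N^{d-1}$, such that $|h'|\le N^{2C_3/\beta}|Th|$ whenever $h=h'+h''$ with $h'\in E'$ and $h''\in E''$.

Choose Fekete functionals for $E''$ among the first derivatives at points of $K$, and let $x_l$ be the corresponding points. By \eqref{eq:fekete},
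\[
[h'']_K\le N^{d-1}\Big(\max_l|\nabla h(x_l)|+[h']_K\Big).
\]
Adding the points $x_l$ to the points $b_j$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quad}]
By Theorem \ref{thm:silent}, we can fix $k$ with $\nu_k/M_k\le1/\kappa+\eps/2$. Then fix $\beta\le1$ with $2\beta\nu_k\le\eps/2$. Let $b_1,\dots,b_J$ be the points of Lemma \ref{lem:sample}, so that
\[
J\nu_k\le\dim E/\kappa+\eps N^{d-1}.
\]
The map $(T_{b_j})_j\colon E\to\HH_k^J$ has a linear left inverse of norm at most $N^{C}$, obtained by first projecting orthogonally onto its range. So every $\psi\in E^*$ of norm at most $2$ can be written as
\[
\psi(h)=2N^{C}\sum_j\lambda_j(T_{b_j}h),\qquad|\lambda_j|\le1,
\]
with $\lambda_j$ linear in $\psi$. Put $\mu_\psi=2N^{C}\sum_j\mu_{\lambda_j,\delta,b_j}$, where $\delta\le1/N$. By Corollary \ref{cor:multi} and \eqref{eq:der}, the functional $\psi-\mu_\psi|_E$ has norm $O(\delta N^{C+d-1+k})$. This is at most $1$ if $\delta$ is a suitable fixed negative power of $N$.

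The continuous map $\psi\mapsto\varphi+\psi-\mu_\psi|_E$ then sends the closed ball of radius $2$ in $E^*$ to itself. By Brouwer's theorem it has a fixed point, and there $\mu_\psi|_E=\varphi$. The remaining assertions follow from Corollary \ref{cor:multi}, after enlarging $C$.
\end{proof}

\section{Rates of approximation}\label{sec:rates}

In this section we prove the two bounds of the main result.

\subsection{Upper bound}

\begin{thm}\label{thm:upper}
Let $0<\eps<1$. There is a connected open set $W$ with $\overline{\Omega_0}\subset W\subset\Omega$ such that the following holds for all large $n$, with $m=\lfloor(\kappa-\eps)n\rfloor$. Let $\mu_0$ be a distribution with compact support in $\Omega$ such that $|\mu_0(h)|\le[h]_W$ for all $h$ harmonic in $\Omega$. Then there is a configuration $\mu$ of $n$ sources in $\Omega_0$, of strength at most $s_m^{-\eps}$, with
\[
\|F\mu_0-F\mu\|\le s_m^{1-\eps}.
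\]
\end{thm}

\begin{proof}
Fix an open set $U\supset\overline{\Omega_0}$ with compact closure in $\Omega$, and put $\theta=\eps/4$. Lemma \ref{lem:two} and the maximum principle give a compact set $K\subset\Omega_0$ and a connected open neighborhood $W\subset U$ of $\overline{\Omega_0}$ such that
\begin{equation}\label{eq:interp}
[h]_W\le C[h]_K^{1-\theta}[h]_U^\theta
\end{equation}
for all $h$ harmonic in $\Omega$. Enlarging $K$, we may assume that it is a finite union of closed balls in $\Omega_0$.

Let $E$ be the span of $\pot g_1,\dots,\pot g_m$. If $h=\pot g$ with $g$ in the span of $g_1,\dots,g_m$, then \eqref{eq:dual} gives
\[
[h]_U\le C\|g\|\le Cs_m^{-1}\|A^\star g\|\le Cs_m^{-1}[h]_W .
\]
Inserting this in \eqref{eq:interp}, we obtain for large $m$
\begin{equation}\label{eq:growth}
[h]_W\le Cs_m^{-2\theta}[h]_K,\qquad[h]_U\le Cs_m^{-2}[h]_K\qquad(h\in E).
\end{equation}
By Lemma \ref{lem:size}, $E$ is an $N$-space with $N=C_4m^{1/(d-1)}$, for a constant $C_4$. By \eqref{eq:growth}, $\mu_0|_E$ has norm at most $Cs_m^{-2\theta}$.

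Apply Theorem \ref{thm:quad} with a parameter $\eps'$ so small that $1/\kappa+\eps'C_4^{d-1}\le1/(\kappa-\eps)$. For large $n$, we obtain a configuration $\mu$ of at most $n$ sources in a fixed compact set $K'$ with $K\subset K'\subset\Omega_0$. It has strength at most $N^Cs_m^{-2\theta}$, it agrees with $\mu_0$ on $E$, and
\[
|\mu(h)|\le N^Cs_m^{-2\theta}[h]_{K'}
\]
for every $h$ harmonic in $\Omega$.

By \eqref{eq:dual}, $F\mu_0-F\mu$ is orthogonal to $g_1,\dots,g_m$. Let $g$ be a unit vector orthogonal to these, and put $h=\pot g$. Then $\|A^\star g\|\le s_m$. So \eqref{eq:dahl} gives $[h]_{K'}\le Cs_m$, and \eqref{eq:interp} gives $[h]_W\le Cs_m^{1-\theta}$. Therefore
\[
|\langle F\mu_0-F\mu,g\rangle|\le|\mu_0(h)|+|\mu(h)|\le Cs_m^{1-\theta}+CN^Cs_m^{1-2\theta}.
\]
By Lemma \ref{lem:size}, every fixed power of $N$ is $o(s_m^{-\theta})$. This completes the proof.
\end{proof}

\begin{cor}\label{cor:upper}
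Let $0<\eps<1$ and $m=\lfloor(\kappa-\eps)n\rfloor$. Then $\rho_n\le s_m^{1-\eps}$ for all large $n$. If $v$ is any harmonic function outside $\overline{\Omega_0}$ with $v(x)=O(|x|^{1-d})$ at infinity, then also $\rho_n(\nabla v|_{\bo})\le s_m^{1-\eps}$ for all large $n$.
\end{cor}

\begin{proof}
Use Theorem \ref{thm:upper} with $\eps/2$, so that constant factors can be absorbed. The first claim follows from $|\mu_f(h)|\le C\|f\|[h]_W$. For the second, let $\chi$ be smooth, equal to $0$ near $\overline{\Omega_0}$ and equal to $1$ outside a compact subset of $W$. Then $\mu_0=\Delta(\chi v)$ has compact support in $W$, and $\Gamma*\mu_0=\chi v$. The decay of $v$ gives $\mu_0(1)=0$. Since $W$ is connected, it follows that $|\mu_0(h)|\le C[h]_W$.
\end{proof}

A potential with nonzero total mass, as in gravimetry, is reduced to this case by subtracting one charge.

\subsection{Lower bound}

Here the sources may lie anywhere in $\Omega$ and may have any strength. Fix $f_*\in L^2(\bo_0;\R^d)$, and let $\xi_1,\xi_2,\dots$ be independent and uniformly distributed on $[-1,1]$. Consider the random magnetization
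\begin{equation}\label{eq:random}
f=f_*+\sum_{j\ge1}\frac{\xi_j}{2j}\,f_j .
\end{equation}
We say that a property holds for \emph{almost every} $f$ if it holds almost surely for each choice of $f_*$. The set of such $f$ is then prevalent in the sense of \cite{HSY}.

We use Warren's bound \cite{War} in the form given in \cite[Thm.~6.2.1]{Mat}: if $M\ge p\ge2$, then $M$ real polynomials of degree at most $D$ on $\R^p$ have at most $(50DM/p)^p$ sign patterns in $\{-,0,+\}^M$. We also use propagation of smallness \cite{ARRV}: if $O$ is a connected open set, $B\subset O$ is a ball and $K\subset O$ is compact, then $|v|_K\le C|v|_B^{c}\,|v|_O^{1-c}$ for some $c\in(0,1)$ and all bounded harmonic $v$ on $O$.

\begin{thm}\label{thm:lower}
Let $0<\eps<1$ and $m=\lceil(\kappa+\eps)n\rceil$. For almost every $f$, we have $\rho_n(Af)\ge s_m^{1+\eps}$ for all large $n$. In particular, $\rho_n\ge s_m^{1+\eps}$ for all large $n$.
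\end{thm}

\begin{proof}
Let $X$ be the span of $f_1,\dots,f_m$. We claim that for large $m$ there are harmonic polynomials $h_1,\dots,h_m$ of degree at most $m$ such that
\begin{equation}\label{eq:test}
|h_j|_\Omega\le1,\qquad\max_j|\mu_f(h_j)|\ge s_m^{1+\eps/2}\|f\|\qquad(f\in X).
\end{equation}

Choose $\theta$ with $1/(1-\theta)=1+\eps/4$. Apply Lemma \ref{lem:two} with $O=\Omega^o$ and with $U$ at positive distance from $\Omega_0$. It gives a compact set $K\subset\Omega^o$ such that, for $f\in X$ with $\|f\|=1$,
\[
s_m\le\|Af\|\le C[\Gamma*\mu_f]_K^{1-\theta}.
\]
So $|\mu_f(\psi)|\ge cs_m^{1+\eps/4}$ for one of the functions $\psi=(\partial_i\Gamma)(x-\cdot)$ with $x\in K$.

Each such $\psi$ is within $Ce^{-cm}$, uniformly on $\overline\Omega$, of a harmonic polynomial of degree at most $m$. Indeed, let $\lambda$ be a measure on $\overline\Omega$ of total variation $1$ that annihilates these polynomials. By \eqref{eq:taylor}, $\partial_i\Gamma*\lambda$ is $O(e^{-cm})$ on a fixed distant ball. It is bounded by a constant on a fixed connected open set, relatively compact in $\Omega^o$, that contains this ball and $K$. Propagation of smallness gives $|\lambda(\psi)|\le Ce^{-cm}$, and the Hahn--Banach theorem gives the approximation.

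For $h$ harmonic in $\Omega$ we have $|\mu_f(h)|\le C|h|_\Omega$. By Lemma \ref{lem:size}, $e^{-cm}$ is smaller than any fixed power of $s_m$ for large $m$. Hence $|\mu_f(h)|\ge cs_m^{1+\eps/4}$ for some harmonic polynomial $h$ of degree at most $m$ with $|h|_\Omega\le1$. Among the functionals $f\mapsto\mu_f(h)$ on $X$ given by all such polynomials, choose Fekete functionals. Then \eqref{eq:fekete} proves \eqref{eq:test}.

By \eqref{eq:test}, there is an invertible matrix $S$ such that the linear map $\Lambda\mu=S\,(\mu(h_j))_{j\le m}$ satisfies
\[
\Lambda\mu_f=(\xi_1,\dots,\xi_m)\qquad\text{for}\quad f=\sum_{j\le m}\frac{\xi_j}{2j}\,f_j .
\]
By \eqref{eq:test} and \eqref{eq:ver}, every distribution $\mu$ with compact support in $\Omega$ satisfies
\begin{equation}\label{eq:Lambda}
|\Lambda\mu|_\infty\le Cm\,s_m^{-1-\eps/2}\|F\mu\| .
\end{equation}

Now let $f$ be given by \eqref{eq:random}, and condition on all $\xi_j$ with $j>m$. Then $\Lambda\mu_f=\xi+\xi^0$, where $\xi$ is uniform on $[-1,1]^m$ and $\xi^0$ is fixed. On configurations of $n$ sources, $\Psi=\Lambda-\xi^0$ is a polynomial map from $\R^p$ to $\R^m$, with $p=\kappa n$ and degree at most $m+1$. Put $Q=m^a$, where $a$ is a fixed positive integer. If $\rho_n(Af)<s_m^{1+\eps}$ and $m$ is large, then \eqref{eq:Lambda} shows that $\xi$ lies within sup-distance $Cms_m^{\eps/2}\le1/Q$ of the range of $\Psi$.

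Divide $\R^m$ into half-open grid cubes of side $1/Q$. The cube containing a value of $\Psi$ in $(-2,2)^m$ is determined by the signs of the $m(4Q+1)$ polynomials $\Psi_j-l/Q$, $|l|\le2Q$. By Warren's bound, these values meet at most $(Cm^2Q)^p$ cubes. So the points $\xi$ in question fill a volume of at most
\[
(Cm^2Q)^p\,(3/Q)^m\le(3Cm^2)^m\,Q^{-(m-p)} .
\]
Since $m-p\ge\eps m/(\kappa+\eps)$, we can fix $a$ so that this is at most $1$ for large $m$. The probability that $\rho_n(Af)<s_m^{1+\eps}$ is then at most $2^{-m}$, and the Borel--Cantelli lemma gives the first assertion. For the second, take $f_*=0$, so that $\|f\|\le1$.
\end{proof}

\begin{cor}\label{cor:rate}
We have
\[
\liminf_{n\to\infty}\frac{\log\rho_n}{n^{1/(d-1)}}=\kappa^{1/(d-1)}\liminf_{m\to\infty}\frac{\log s_m}{m^{1/(d-1)}},
\]
and the same identity holds for the upper limits. For almost every $f$, both identities also hold with $\rho_n(Af)$ in place of $\rho_n$.
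\end{cor}

\begin{proof}
Since $s_m$ is monotone, the lower and upper limits on the right do not change when $m$ is restricted to a sequence with bounded gaps. Apply Corollary \ref{cor:upper} and Theorem \ref{thm:lower}, and let $\eps\to0$ along a sequence.
\end{proof}

Thus the nonlinear problem has an exact rate if and only if the linear one does. Whether the limit for $s_m$ exists in every geometry is the harmonic version of Kolmogorov's problem on widths (see \cite{BN} for the holomorphic version), and we do not address it here.

\section{Special case---the sphere}\label{sec:sphere}

In this section $\Omega=B(0,1)$ and $\Omega_0=B(0,r)$ with $0<r<1$. Here the rate is explicit.

\begin{thm}\label{thm:sphere}
We have
\[
\lim_{n\to\infty}\frac{\log\rho_n}{n^{1/(d-1)}}=\Big(\frac{\kappa\,(d-1)!}{2}\Big)^{1/(d-1)}\log r,
\]
and the same holds for $\rho_n(Af)$, for almost every $f$.
\end{thm}

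\begin{proof}
Let $p_{k,l}$ be a basis of $\Y_k$ that is orthonormal on the unit sphere, and put $p^*_{k,l}(x)=|x|^{2-d-2k}p_{k,l}(x)$. For $|y|<|x|$,
\[
\Gamma(x-y)=-\sum_{k,l}\frac{p_{k,l}(y)\,p^*_{k,l}(x)}{2k+d-2}.
\]
The fields $\nabla p_{k,l}$ are orthogonal on $\bo_0$, with squared norms $k(2k+d-2)r^{2k+d-3}$. The fields $\nabla p^*_{k,l}$ are orthogonal on $\bo$, with squared norms $(k+d-2)(2k+d-2)$. So the singular values of $A$ are
\[
\sqrt{k(k+d-2)}\;r^{k+(d-3)/2}\qquad(k\ge1),
\]
with multiplicity $\dim\Y_k$. Hence $\log s_m\sim((d-1)!\,m/2)^{1/(d-1)}\log r$, and Corollary \ref{cor:rate} applies.
\end{proof}

In the plane, for functions with finitely many algebraic branch points, the poles of all approximants with the optimal rate have the same limit distribution \cite{BSY}. The next corollary shows that for a typical magnetization on a sphere, the optimal rate does not force the sources to approach the magnetized surface.

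\begin{cor}
The limits in Theorem \ref{thm:sphere} are unchanged if the $n$ sources are confined to $B(0,\delta_n)$, for any numbers $\delta_n\in(0,1)$.
\end{cor}

\begin{proof}
Only the upper bound needs proof. By Theorem \ref{thm:silent}, we can choose $k=k(n)$ with $\nu_k\le n$ and $M_k\sim\kappa n$. Put $\lambda=\mu_f|_{\HH_k}$. The field of $\lambda\circ T_0$ is the part of $Af$ of orders at most $k$, so it differs from $Af$ by at most $Ckr^k\|f\|$. By Corollary \ref{cor:multi}, it is a limit of fields of $\nu_k$ sources that tend to the origin.
\end{proof}

\appendix
\section{Appendix}

The three estimates below are of a standard type. We prove them in the form in which they were used.

\begin{proof}[Proof of Lemma \ref{lem:size}]
Cover $\bo_0$ by finitely many balls whose closed doubles lie in $\Omega$. Requiring that $T_b\pot g=0$ at all their centers imposes at most $CM_k$ linear conditions on $g$. Under these conditions, \eqref{eq:taylor} and \eqref{eq:dual} give $\|A^\star g\|\le Ce^{-ck}\|g\|$. By the min-max principle, $s_m\le Ce^{-ck}$ for $m>CM_k$.

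Conversely, assume that $0\in\Omega_0$, and let $B\subset\Omega_0$ be a closed ball centered at $0$. Every $h\in\HH_k$ satisfies $|h|_\Omega\le C^k[h]_B$, with $C$ independent of $k$. Write $h=\pot g$ as in \eqref{eq:ver}. By \eqref{eq:dahl}, $\|g\|\le C^k\|A^\star g\|$ on this space of dimension $M_k$. Hence $s_{M_k}\ge C^{-k}$. Since $M_k$ is comparable to $k^{d-1}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:two}]
Let $p\in\partial O$. Since the boundary is a graph near $p$, there are a unit vector $e$ and a number $R>0$ such that $B(p,5R)\subset U$ and $p+te\in O$ for $0<t\le R$. For $x\in B(p,R)$, \eqref{eq:taylor} shows that $t\mapsto v(x+te)$ extends holomorphically to the disk $|t|<2R$, where it is bounded by $C|v|_U$.

Slit this disk along $[\delta,R]$. The harmonic measure of the slit, seen from $0$, tends to $1$ as $\delta\to0$. Fix $\delta$ so that it is at least $1-\theta$. For $x$ in a small ball around $p$, the segments $x+[\delta,R]e$ lie in one compact set $K_p\subset O$. The two-constants theorem gives $|v(x)|\le C|v|_{K_p}^{1-\theta}|v|_U^\theta$ for these $x$. Finitely many of these balls cover $\partial O$.
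\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bern}]
Let $B$ be the closed unit ball, and let $p$ be a harmonic polynomial of degree at most $\ell$, with $\ell\ge1$ and $|p|_B\le1$. We first show that $|\nabla p|_B\le C\ell$. By Bernstein's inequality for trigonometric polynomials, the rotation fields $X_{ij}=x_i\partial_j-x_j\partial_i$ satisfy $|X_{ij}p|_B\le\ell$ and $|X_{ij}^2p|_B\le\ell^2$. This bounds the tangential derivatives on the sphere. For a unit vector $\omega$ put $\phi(t)=e^{(d-2)t/2}p(e^t\omega)$. Laplace's equation gives
\[
\phi''(t)=e^{(d-2)t/2}\Big(\frac{(d-2)^2}{4}\,p-\sum_{i<j}X_{ij}^2p\Big)(e^t\omega).
\]
So $|\phi|\le1$ and $|\phi''|\le C\ell^2$ for $t\le0$, and Landau's inequality gives $|\phi'(0)|\le C\ell$. This bounds the radial derivative on the sphere, and the maximum principle gives the claim. Derivatives of $p$ are again harmonic polynomials. Iterating the bound and using Taylor's formula, we obtain
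\[
|p(x)|\le e^{C\ell\dist(x,B)}\qquad(x\in\R^d).
\]

Now let $v=\partial_ih$ with $[h]_K=1$, so that $|v|_K\le1$ and $|v|_U\le e^N$. Given $x\in U$, normalize the ball of $K$ nearest to $x$ to be $B$. There is a fixed $\delta>0$ with $B(0,1+2\delta)\subset U$. If $|x|\ge1+\delta$, the lemma follows from $|v(x)|\le e^N$. Otherwise, by \eqref{eq:taylor}, the Taylor polynomial $p$ of $v$ of some degree $\ell\le CN$ satisfies $|v-p|\le1$ on $B(0,1+\delta)$. Then $|p|_B\le2$, and $|v(x)|\le1+2e^{CN\dist(x,B)}$.
\end{proof}

\end{document}
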